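\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathbf X}
\newcommand{\DI}{\mathbb D_I}
\newcommand{\bm}{\bar m}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lip}{\mathrm{lip}}

\begin{document}

\title[Super-Ricci flows without curvature bounds]{Stability and Compactness of Super-Ricci Flows without Curvature Bounds}
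\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove stability and compactness theorems for super-$N$-Ricci flows of metric measure spaces which assume neither a uniform curvature bound for the time slices nor any control on the time dependence of the metrics. For finite $N$, compactness holds as soon as the diameters are bounded and the weights are bounded and Lipschitz in time. Cheeger energies and heat flows converge as well. The limits are super-Ricci flows in a generalized sense, which reduces to dynamic convexity of the entropy on the regular spaces of Kopfer and Sturm.

In Perelman's gauge, the results apply to every sequence of closed pointed super-Ricci flows of fixed dimension. In particular, almost every time slice of a limit in the sense of Bamler is infinitesimally Hilbertian. An example shows that for $N=\infty$ the Lipschitz condition on the weights cannot be replaced by equicontinuity.
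\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent{\bf A.\ }
A smooth family $(M,g_t,e^{-\phi_t}\vol_{g_t})$ of weighted manifolds is a super-Ricci flow when $\Ric_{g_t}+\Hess_{g_t}\phi_t+\frac12\partial_tg_t\ge0$. Sturm \cite{St} extended this notion to families $(X,d_t,m_t)_{t\in I}$ of metric measure spaces (`mm-spaces') with $m_t=e^{-f_t}m$. Such a family is a \emph{super-$N$-Ricci flow} if, for a.e.\ $t$, the entropy $S_t=\Ent(\cdot|m_t)$ is absolutely continuous along each $W_t$-geodesic $(\mu^\tau)$ with endpoints of finite entropy, and
\begin{equation}\label{dyn}
\partial^+_\tau S_t(\mu^{1-})-\partial^-_\tau S_t(\mu^{0+})\ge-\frac12\partial_t^-W^2_{t-}(\mu^0,\mu^1)+\frac1N\big|S_t(\mu^0)-S_t(\mu^1)\big|^2.
\end{equation}
The main results of \cite{St} are a stability theorem and a compactness theorem for these flows w.r.t.\ a space-time transportation distance $\DI$ (Theorems 3.3, 3.5 and Corollaries 3.4, 3.6 there). They require, uniformly for all flows under consideration,
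\begin{itemize}
\item a lower Ricci bound CD$(-K,\infty)$ for every time slice,
\item a lower bound $\partial_t\log d_t\ge-\lambda_t$ with $\lambda\in L^1_{loc}$,
\item a modulus of continuity for $t\mapsto d_t$,
\item for compactness, also a bound on $d_t/d_s$ and a modulus of continuity for $x\mapsto f_t(x)$.
\end{itemize}
For a Ricci flow, the first two items amount to a two-sided bound on the Ricci curvature. As Bamler \cite{Ba1} points out, the first one already excludes neckpinches.

In this paper all four items are removed. We fix $I=(0,T)$ and $L\ge0$, and we assume throughout that
\begin{equation}\label{weights}
m(X)=1,\qquad |f_t|\le L,\qquad |f_t-f_s|\le L|t-s|.
\end{equation}
This is a gauge condition rather than a curvature condition: every smooth super-Ricci flow on a closed manifold can be brought into a form with $f=0$ and $N=\infty$, see {\bf D}.

\bigskip

\noindent{\bf B.\ }
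Without the above bounds, limits need not be families of metrics on one topological space. For instance, $S^2\times S^1$ with $g_t=a(t)g_{S^2}+g_{S^1}$ and normalized volume is a super-$3$-Ricci flow with $f=0$ whenever $a>0$ and $a'\ge-2$. A limit of such functions $a$ can jump, and it can vanish on an interval. We therefore admit pseudo-metrics $d_t$ and exceptional times.

For such spaces we introduce \emph{generalized super-$N$-Ricci flows} (Definition \ref{def-gen}). Their time slices are infinitesimally Hilbertian. Their heat flow is constructed from $(d_t,m_t)$ alone, and it satisfies the gradient estimate, the transport estimate and the logarithmic Harnack inequality.

We call a time-dependent mm-space \emph{regular} if, locally in time, it satisfies the assumptions of Kopfer and Sturm \cite{KS1}, with arbitrary constants (Section \ref{sec-reg}). Every smooth family of closed weighted manifolds is regular.

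\begin{theorem}[Consistency]\label{thm-cons}
Let $N\in[1,\infty]$. A regular time-dependent mm-space is a generalized super-$N$-Ricci flow if and only if it is a super-$N$-Ricci flow in the sense of \eqref{dyn}.
\end{theorem}

\bigskip

\noindent{\bf C.\ }
Our main results are the following.

\begin{theorem}[Stability]\label{thm-stab0}
For each $N\in[1,\infty]$, the class of generalized super-$N$-Ricci flows satisfying \eqref{weights} is closed under $\DI$-convergence. Along a subsequence, the Cheeger energies converge in the sense of Mosco for a.e.\ $t$, and the heat flows converge.
\end{theorem}

\begin{theorem}[Compactness]\label{thm-comp}
For $N<\infty$ and $D<\infty$, the class of generalized super-$N$-Ricci flows satisfying \eqref{weights} with all diameters at most $D$ is $\DI$-compact. The convergent subsequence can be chosen such that a.e.\ time slice converges in the measured Gromov-Hausdorff sense.
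\end{theorem}

Theorems \ref{thm-cons} and \ref{thm-stab0} together give a statement which involves only the original notion.

\begin{corollary}
If regular super-$N$-Ricci flows satisfying \eqref{weights} converge w.r.t.\ $\DI$ to a regular space, then the limit is a super-$N$-Ricci flow. No uniformity of the curvature bounds or of the log-Lipschitz constants is needed.
\end{corollary}

\bigskip

\noindent{\bf D.\ }
For $N=\infty$ we show that a sequence of flows subconverges as soon as its time slices form a relatively compact family (Theorem \ref{thm-pre}). This covers the setting of Bamler's compactness theorem for closed manifolds, with no further hypothesis.

\begin{theorem}\label{thm-smooth}
Let $(M^k,g^k_t)_{t\in(0,T]}$ be smooth super-Ricci flows on closed connected manifolds of dimension $n$. Let $\nu^k_t$ be conjugate heat kernel measures based at points of $M^k\times\{T\}$. After pulling back by diffeomorphisms which make $\nu^k_t$ independent of $t\in I$, a subsequence converges in the sense of Definition \ref{def-conv} to a generalized super-Ricci flow with $f=0$.

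For all but countably many $t$, the spaces $(M^k,d_{g^k_t},\nu^k_t)$ converge to an infinitesimally Hilbertian space, and the energies $\int|\nabla u|^2d\nu^k_t$ converge to its Cheeger energy in the sense of Mosco. The heat flows of $(M^k,g^k_t)$ converge to the heat flow of the limit.
\end{theorem}

Collapsing and neckpinches are allowed here. The limit has worldlines, and its heat flow is determined by its metrics and its measure.

\bigskip

\noindent{\bf E.\ }
Our theorems do not contain those of \cite{St} in every respect. The latter also cover time slices which are not infinitesimally Hilbertian, and weights which are less regular in time. Moreover, we do not claim the pointwise inequality \eqref{dyn} for limits which are not regular. The condition on the weights, however, cannot be relaxed to equicontinuity once the curvature bounds are dropped, at least for $N=\infty$.

\begin{theorem}\label{thm-ex}
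There are smooth weighted Ricci flows on the $2$-torus for which $f^k\to0$ and $d^k\to d$ uniformly in space and time, while the limit is smooth and is not a super-Ricci flow.
\end{theorem}

\bigskip

\noindent{\bf F.\ }
The closest earlier work besides \cite{St} is Bamler's theory \cite{Ba1}. It yields limits of smooth super-Ricci flows without curvature bounds. These limits are \emph{metric flows}: they have no worldlines, and the heat kernels are part of the data. Much finer structure is known for non-collapsed limits of genuine Ricci flows \cite{Ba2,FL,LW}. The synthetic theory was developed further in \cite{KS1,KS2,ELS}, with heat flows constructed under curvature and log-Lipschitz bounds. The discrete stability theorem of \cite{EK} also uses a log-Lipschitz control. A different weak formulation, based on product formulas for averaging operators, is proposed in \cite{La}. We are not aware of an earlier result which identifies the Cheeger energy or the heat flow of a limit of general super-Ricci flows without curvature bounds.

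Our substitute for the curvature bounds is a monotonicity property. If $m_t$ is independent of $t$, it says that
$$t\mapsto(-\Delta_t)^{-1}+2t\quad\text{is a nondecreasing family of operators.}$$
This is an operator version of an eigenvalue inequality of Colding and Minicozzi \cite{CM}. It implies that the implicit Euler scheme converges at a universal rate. Thus the heat flow exists, is stable, and moves a function of finite energy by $O(\sqrt{t-s})$ in $L^2$.

Several steps adapt known ideas. Comparing two Euler schemes goes back to \cite{CL,NSV}; minimizing movements on log-Lipschitz families of mm-spaces appear in \cite{Ko}. Identifying a Dirichlet form with a Cheeger energy through gradient estimates is due to Ambrosio, Gigli and Savar\'e \cite{AGS2}. The static counterpart of our Mosco convergence is in \cite{GMS}. Using almost monotonicity in time to obtain convergence off a countable set is an idea of \cite{Ba1}.

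\bigskip

\emph{Preliminary remarks.}
Lower indices denote times, and the upper index $k$ labels the members of a sequence. Unless stated otherwise, $C$ depends only on $L$ and $T$. We put $2/N=0$ for $N=\infty$. The basic calculus of Cheeger energies (locality, chain rule, lower semicontinuity) is used freely, see \cite{AGS1,AGS2}.

\section{Heat Flow under Resolvent Monotonicity}

\subsection{Time-dependent MM-Spaces with Degenerate Metrics}

\begin{definition}
A \emph{time-dependent mm-space} $\X=(X,d_t,f_t,m)_{t\in I}$ consists of
\begin{itemize}
\item a standard probability space $(X,m)$ and a measurable function $f$ on $I\times X$ satisfying \eqref{weights};
\item for a.e.\ $t$, a pseudo-metric $d_t(x,y)=\mathrm{dist}(\pi_tx,\pi_ty)$, where $\pi_t$ is a measurable map from $X$ into a complete separable metric space $X_t$ on which $(\pi_t)_\sharp m$ has full support.
\end{itemize}
The map $t\mapsto d_t\in L^0(m\otimes m)$ is assumed to be measurable.
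\end{definition}

The \emph{time slice} at $t$ is $X_t$ with the image of $m_t=e^{-f_t}m$. Constant factors in $m_t$ affect neither \eqref{dyn} nor the Laplacian. It is convenient to work with $\bm_t=e^{-Lt}m_t$, which satisfies
\begin{equation}\label{decr}
e^{-2L(t-s)}\bm_s\le\bm_t\le\bm_s\qquad(s<t).
\end{equation}
Let $H=L^2(X,m)$, with norm $\|\cdot\|$, and let $\langle\cdot,\cdot\rangle_t$ be the equivalent scalar product of $L^2(X,\bm_t)$. Functions on $X_t$ are identified with their compositions with $\pi_t$. The square integrable ones form a closed subspace $H_t\subset H$. Let $\Pi_t$ be the $\langle\cdot,\cdot\rangle_t$-orthogonal projection onto $H_t$.

For a Sobolev function $u$ on the slice, $\Gamma_t(u)$ denotes the square of its minimal weak upper gradient, and $\E_t(u)=\int\Gamma_t(u)\,d\bm_t$. For all other $u\in H$ we put $\E_t(u)=\infty$. Then $\E_t$ is convex and lower semicontinuous, and its domain is dense in $H_t$. For $h>0$ put
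$$J_{t,h}(z)=\min_{v\in H}\Big[\E_t(v)+\frac1h\|z-v\|_t^2\Big],$$
and denote the minimizer by $R_{t,h}z$. The function $\sqrt{J_{t,h}}$ is a seminorm bounded by $h^{-1/2}\|\cdot\|_t$, and $J_{t,h}\nearrow\E_t$ as $h\searrow0$.

The slice is \emph{infinitesimally Hilbertian} if $\E_t$ is quadratic. In this case $R_{t,h}=(1-h\Delta_t)^{-1}\Pi_t$ is a Markov operator which preserves $\bm_t$, and for $\zeta\in\Dom(\E_t)$
\begin{equation}\label{res}
h\,\E_t(R_{t,h}z,\zeta)=\langle z-R_{t,h}z,\zeta\rangle_t,\qquad h\,J_{t,h}(z)=\langle z,z-R_{t,h}z\rangle_t.
\end{equation}
The slice has the \emph{Sobolev-to-Lipschitz property} if each $u\in\Dom(\E_t)$ with $\Gamma_t(u)\le1$ has a $1$-Lipschitz representative. This property localizes, cf.\ \cite{AGS2}.

\begin{lemma}\label{lem-loc}
Assume the Sobolev-to-Lipschitz property. Let $v$ be bounded and Lipschitz on $X_t$, let $\rho=d_t(x,y)$, and suppose $\Gamma_t(v)\le c^2$ a.e.\ on $B(x,3\rho)$. Then $|v(x)-v(y)|\le c\rho$.
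\end{lemma}

\begin{proof}
We may assume $c,\rho>0$. The continuous function $w=\min\{|v-v(x)|,\,c(3\rho-d_t(x,\cdot))_+\}$ satisfies $\Gamma_t(w)\le c^2$, so it is $c$-Lipschitz. Since $w(x)=0$, we get $\min\{|v(y)-v(x)|,2c\rho\}\le c\rho$.
\end{proof}

\subsection{The Euler Scheme}

In this section $I_0\subset I$ is a set of full measure on which the slices are infinitesimally Hilbertian and satisfy the \emph{resolvent monotonicity}
\begin{equation}\tag{M}\label{M}
J_{t,2(t-s)}(u)\le\E_s(u)\qquad\text{for all }u\in H\text{ and all }s<t\text{ in }I_0.
\end{equation}
For a partition $\T=\{s=t_0<\dots<t_n=t\}\subset I_0$ put $h_i=t_i-t_{i-1}$ and $E_\T=R_{t_n,h_n}\cdots R_{t_1,h_1}$.

A \emph{strong solution} on $[s,t]$ is a curve $v\in H^1((s,t);H)$ such that, for a.e.\ $r$, we have $v_r\in\Dom(\E_r)$ and $\langle\dot v_r,\zeta\rangle_r=-\E_r(v_r,\zeta)$ for all $\zeta\in\Dom(\E_r)$.

\begin{theorem}\label{thm-heat}
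For $s<t$ in $I_0$ there is a unique bounded linear operator $P_{t,s}:H\to H_t$ with $P_{t,s}=P_{t,s}\Pi_s$ such that
\begin{equation}\label{rate}
\|P_{t,s}u-E_\T u\|^2\le C\,h\sqrt n\;\E_s(u)
\end{equation}
for every partition $\T$ of $[s,t]$ with $n$ intervals and mesh $h$. Moreover:
\begin{itemize}
\item[(a)] $P_{t,s}=P_{t,r}P_{r,s}$, $P_{t,s}1=1$, and for $u\ge0$ we have $P_{t,s}u\ge0$ and
$$e^{-2L(t-s)}\int u\,d\bm_s\le\int P_{t,s}u\,d\bm_t\le\int u\,d\bm_s;$$
\item[(b)] $\E_t(P_{t,s}u)\le\E_s(u)$ and $\|P_{t,s}u-u\|^2\le C(t-s)\,\E_s(u)$;
\item[(c)] every strong solution with $v_s\in\Dom(\E_s)$ satisfies $v_t=P_{t,s}v_s$;
\item[(d)] $r\mapsto R_{r,h}z$ and $r\mapsto P_{t,r}z$ are measurable for each $z\in H$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $u\in\Dom(\E_s)$. Put $U_0=u$, $U_i=R_{t_i,h_i}U_{i-1}$, $w_i=(U_{i-1}-U_i)/h_i$ and $e_i=\E_{t_i}(U_i)$. Let $\sigma$ be the spectral measure of $U_{i-1}$ w.r.t.\ $-\Delta_{t_i}$, with the component orthogonal to $H_{t_i}$ placed at $\lambda=\infty$. Writing $\delta=h_i$, we have
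$$e_i=\int\frac{\lambda\,d\sigma}{(1+\delta\lambda)^2},\qquad
\|w_i\|^2_{t_i}=\int\frac{\lambda^2\,d\sigma}{(1+\delta\lambda)^2},\qquad
a:=J_{t_i,2\delta}(U_{i-1})=\int\frac{\lambda\,d\sigma}{1+2\delta\lambda}.$$
Hence
$$a-e_i=\int\frac{\delta^2\lambda^3\,d\sigma}{(1+2\delta\lambda)(1+\delta\lambda)^2}\ge0,$$
and $a\le e_{i-1}$ by \eqref{M}. In particular the $e_i$ are nonincreasing. By Cauchy-Schwarz,
$$\sqrt{a(a-e_i)}\ge\int\frac{\delta\lambda^2\,d\sigma}{(1+2\delta\lambda)(1+\delta\lambda)}\ge\frac\delta2\|w_i\|^2_{t_i}.$$
Summing over $i$ gives
\begin{equation}\label{speed}
\sum_ih_i\|w_i\|_{t_i}^2\le2\sum_i\sqrt{e_0(e_{i-1}-e_i)}\le2\sqrt n\,e_0.
\end{equation}

\medskip

(ii) Let $p<q$ in $I_0$, and suppose that $v\in\Dom(\E_q)$ and $\langle w,\zeta\rangle_q=\E_q(v,\zeta)$ for all $\zeta\in\Dom(\E_q)$. We claim that for $z\in\Dom(\E_p)$
\begin{equation}\label{subdiff}
2\langle w,z-v\rangle_q\le\E_p(z)-\E_q(v)+2(q-p)\|w\|_q^2.
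\end{equation}
Indeed, with $\tau=2(q-p)$ and $z'=R_{q,\tau}z$, the left hand side equals
$$2\E_q(v,z')-2\E_q(v)+2\langle w,z-z'\rangle_q\le\E_q(z')-\E_q(v)+\tau\|w\|_q^2+\frac1\tau\|z-z'\|_q^2,$$
and \eqref{M} applies.

\medskip

(iii) Consider two partitions $\T,\T'$, each with at most $n$ intervals and mesh at most $h$. Let $U,V$ be the piecewise affine interpolations of the two schemes started at $u$, and put $w=-\dot U$, $w'=-\dot V$. For a time $r$ which is not a node, let $r^-<r<r^+$ be its neighbours in $\T$ and $r_-<r<r_+$ its neighbours in $\T'$. Write $e(\cdot)$ and $e'(\cdot)$ for the energies at the nodes. By \eqref{decr},
$$\frac d{dr}\|U-V\|_r^2\le2\langle w,V-U\rangle_r+2\langle w',U-V\rangle_r.$$
Replace the first term by $2\langle w,V(r_-)-U(r^+)\rangle_{r^+}$. The error is at most $Ch\|w\|\big(\|U-V\|+\|w\|+\|w'\|\big)$. Since $0<r^+-r_-\le2h$, inequality \eqref{subdiff} bounds the new term by $e'(r_-)-e(r^+)+Ch\|w\|^2$. Treating the second term symmetrically, we obtain
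$$\frac d{dr}\|U-V\|_r^2\le Ch\big(\|U-V\|_r^2+\|w\|^2+\|w'\|^2\big)+\big[e(r^-)-e(r^+)\big]+\big[e'(r_-)-e'(r_+)\big].$$
Each bracket is nonnegative and has integral at most $he_0$. Gronwall's lemma and \eqref{speed} yield
\begin{equation}\label{two}
\|E_\T u-E_{\T'}u\|^2\le Ch\sqrt n\,e_0.
\end{equation}

\medskip

(iv) Refine $\T$ repeatedly, splitting each interval at a point of $I_0$ in its middle fifth. The $j$-th refinement $\T_j$ has $2^jn$ intervals and mesh at most $(3/5)^jh$. Since $3\sqrt2/5<1$, estimate \eqref{two} shows that $E_{\T_j}u$ converges geometrically to a limit $P_{t,s}u$ satisfying \eqref{rate}. It also shows that the limit depends neither on $\T$ nor on the refinements. Each $E_\T$ is a contraction from $L^2(\bm_s)$ to $L^2(\bm_t)$. Hence $P_{t,s}$ extends to $H_s$, and then to $H$ by $P_{t,s}=P_{t,s}\Pi_s$.

The energy bound in (b) follows from $e_n\le e_0$ and lower semicontinuity. The second bound in (b) follows from \eqref{rate} and \eqref{speed} with $n=1$. Starting from a partition which contains $r$ gives $P_{t,s}=P_{t,r}P_{r,s}$. The other properties in (a) are inherited from the $E_\T$.

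For (c), repeat (iii) with $V=v$ and $r_-=r_+=r$. The terms $\E_r(v_r)$ cancel, and we get $\|E_\T v_s-v_t\|^2\le Ch\big(\sqrt n\,e_0+\int\|\dot v\|^2dr\big)$. This tends to $0$ along $\T_j$.

For (d), combine \eqref{M} with $\frac{\|x+y\|^2}{h+\tau}\le\frac{\|x\|^2}h+\frac{\|y\|^2}\tau$ to get $J_{t,h+2(t-s)}\le J_{s,h}$. Thus $J_{r,c+2r}(z)$ is monotone in $r$ and continuous in $c$, hence jointly measurable. By \eqref{res} and polarization, $R_{r,h}z$ is measurable in $r$. Finally, (a) and (b) give $P_{t,r}z=\lim_{h\to0}\lim_jP_{t,r_j}R_{r,h}z$, where $r_j\searrow r$ are $I_0$-valued step functions of $r$.
\end{proof}

We call $(P_{t,s})$ the \emph{heat flow} of $\X$. By (a) it is a contraction from $L^p(\bm_s)$ to $L^p(\bm_t)$ for each $p\in[1,\infty]$. Define $P^*_{t,s}$ by $\langle P_{t,s}u,g\rangle_t=\langle u,P^*_{t,s}g\rangle_s$. It takes values in $H_s$, and $0\le P^*_{t,s}g\le\|g\|_\infty$ for $g\ge0$. For a probability measure $\mu=g\,\bm_t$, the \emph{dual heat flow} is $\mu_r=(P^*_{t,r}g)\,\bm_r$. From now on $S_r=\Ent(\cdot|\bm_r)$; this changes the entropy only by a constant depending on $r$.

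\section{Generalized Super-Ricci Flows}

\subsection{The Definition}

\begin{definition}\label{def-gen}
Let $N\in[1,\infty]$. We call $\X$ a \emph{generalized super-$N$-Ricci flow} if there is a set $I_0\subset I$ of full measure with the following properties. The slices at times in $I_0$ are infinitesimally Hilbertian and have the Sobolev-to-Lipschitz property, \eqref{M} holds, and for all $s<t$ in $I_0$:
\begin{itemize}
\item[(G)] For $u\in\Dom(\E_s)$, the curve $u_r=P_{r,s}u$ is a strong solution if $N<\infty$, and
$$\Gamma_t(u_t)+\frac2N\int_s^tP_{t,r}\big(\dot u_r^2\big)\,dr\le P_{t,s}\Gamma_s(u).$$
\item[(T)] For probability measures $\mu,\nu$ with bounded densities whose images in $X_t$ have bounded support,
$$W_s^2(\mu_s,\nu_s)+\frac2N\int_s^t\big|S_r(\mu_r)-S_r(\nu_r)\big|^2dr\le W_t^2(\mu,\nu).$$
\item[(H)] For bounded $u\in H_s$ and a.e.\ $(x,y)$,
$$P_{t,s}u(x)\le\log P_{t,s}(e^u)(y)+\frac{d_t^2(x,y)}{4(t-s)}.$$
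\end{itemize}
For $N=\infty$ the integrals are omitted, and we speak of a \emph{generalized super-Ricci flow}.
\end{definition}

We make no attempt to minimize this list. Theorem \ref{thm-cons} shows that it excludes no regular flow, and all of it will be verified for limits. The definition is unaffected by pulling $\X$ back along a measure preserving map.

By (G), $P_{t,s}$ maps bounded $1$-Lipschitz functions on $X_s$ to $1$-Lipschitz functions on $X_t$. It also regularizes.

\begin{lemma}\label{lem-lip}
For bounded $u\in H_s$, the function $P_{t,s}u$ has a representative on $X_t$ with Lipschitz constant at most $\|u\|_\infty/\sqrt{2(t-s)}$. For these representatives, {\rm(H)} holds for all $x,y\in X_t$.
\end{lemma}

\begin{proof}
Let $|u|\le1$ and $\epsilon>0$. We have $e^{\epsilon u}\le\cosh\epsilon+u\sinh\epsilon$, and $\log(\cosh\epsilon+p\sinh\epsilon)\le\epsilon p+\epsilon^2/2$ for $|p|\le1$. So (H) for $\epsilon u$ gives
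$$P_{t,s}u(x)-P_{t,s}u(y)\le\frac\epsilon2+\frac{d_t^2(x,y)}{4\epsilon(t-s)}\quad\text{a.e.}$$
Now minimize over rational $\epsilon$. The last assertion follows by continuity.
\end{proof}

\subsection{The Regular Case}\label{sec-reg}

We call $\X$ \emph{regular} if $X$ is compact, the $d_t$ are geodesic metrics generating its topology, and the following holds on each relatively compact subinterval of $I$. The function $\log d_t(x,y)$ is Lipschitz in $t$ uniformly in $x\ne y$, the function $f$ is Lipschitz in $(t,x)$, and all slices satisfy RCD$(K,N')$ for some $K\in\R$ and $N'<\infty$.

For regular spaces we use the following results.
\begin{itemize}
\item[(K1)] The domain $\F=\Dom(\E_t)$ does not depend on $t$, and $\Gamma_t$ is locally log-Lipschitz in $t$. The heat equation has a unique propagator $P_{t,s}$. It is Markov, has a continuous kernel on $\{s<t\}$, and its trajectories are continuous in $H$ up to the initial time. For data in $\F$, the heat equation and its adjoint are solved in the strong sense. (See \cite[Theorems 1.5, 1.6, 2.12]{KS1} and \cite[Section 1.3]{KS2}.)
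\item[(K2)] For this propagator, \eqref{dyn} is equivalent to the inequality in (T) for all $s<t$ and all $\mu,\nu$. It is also equivalent to
\begin{equation}\label{KSgrad}
\Gamma_t(u_t)+\frac2N\int_s^t\big(P_{t,r}\dot u_r\big)^2dr\le P_{t,s}\Gamma_s(u)
\end{equation}
for all $s<t$ and $u\in\F$ \cite[Theorems 1.7, 1.9]{KS1}.
\item[(K3)] The estimate \eqref{KSgrad} implies $\Gamma_t(P_{t,s}u)\le\|u\|_\infty^2/(2(t-s))$ \cite[Theorem 2.1]{KS2}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-cons}]
If a regular space is a generalized super-$N$-Ricci flow, then its heat flow is the propagator of (K1), by Theorem \ref{thm-heat}(c). Continuity of the kernel and Fatou's lemma extend (T) to all $s<t$ and all $\mu,\nu$. So \eqref{dyn} holds by (K2).

Conversely, assume \eqref{dyn}, and let $P$ be the propagator of (K1). The slices are RCD spaces, so they have the two required properties, and (T) holds by (K2). We verify \eqref{M}, (G) and (H) with $I_0=I$. Once \eqref{M} is known, $P$ is the heat flow of Theorem \ref{thm-heat}.

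\medskip

(i) By \eqref{decr} and the heat equation, $\int P_{t,s}\varphi\,d\bm_t\le\int\varphi\,d\bm_s$ for $\varphi\ge0$. Hence \eqref{KSgrad} gives $\E_t(P_{t,s}v)\le\E_s(v)$. Fix $s$ and $z\in\F$, and put $\psi(r)=J_{r,2(r-s)}(z)$ for $r>s$. This function is continuous, and $\psi(r)\le\E_r(z)\to\E_s(z)$ as $r\searrow s$. To prove \eqref{M} it suffices to show that $\psi(r+\epsilon)\le\psi(r)+o(\epsilon)$ as $\epsilon\searrow0$, for every $r$.

Put $h=2(r-s)$, $v=R_{r,h}z$, $\zeta=(v-z)/h=\Delta_rv\in\F$ and $v_a=P_{a,r}v$. Then $\|v_{r+\epsilon}-v\|^2\le\epsilon\int_r^{r+\epsilon}\|\dot v_a\|^2da=o(\epsilon)$. Moreover $v_a\to v$ weakly in $\F$ as $a\searrow r$, so that
$$\langle\zeta,v_{r+\epsilon}-v\rangle_r=-\int_r^{r+\epsilon}\E_a(\zeta,v_a)\,da+o(\epsilon)=\epsilon\|\zeta\|_r^2+o(\epsilon).$$
It follows that
$$\|v_{r+\epsilon}-z\|^2_{r+\epsilon}\le\|v_{r+\epsilon}-z\|^2_r=h(h+2\epsilon)\|\zeta\|_r^2+o(\epsilon).$$
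Using $v_{r+\epsilon}$ as a competitor, we get $\psi(r+\epsilon)\le\E_r(v)+h\|\zeta\|_r^2+o(\epsilon)=\psi(r)+o(\epsilon)$.

\medskip

(ii) Write \eqref{KSgrad} on each interval $[t_{i-1},t_i]$ of a partition, apply $P_{t,t_i}$, and add. With $r^+$ denoting the node following $r$, this gives
$$\Gamma_t(u_t)+\frac2N\int_s^tP_{t,r^+}\big[(P_{r^+,r}\dot u_r)^2\big]dr\le P_{t,s}\Gamma_s(u).$$
As the mesh tends to $0$, the integrand converges in $L^1$ to $P_{t,r}(\dot u_r^2)$ for a.e.\ $r$. Fatou's lemma yields (G).

\medskip

(iii) For (H) we follow the argument of R\"ockner and Wang \cite{RW}. By approximation we may assume that $u$ is Lipschitz. Put
$$v_r=P_{r,s}e^u,\qquad F_r=P_{t,r}\log v_r,\qquad G_r=P_{t,r}\Gamma_r(\log v_r).$$
By \eqref{KSgrad}, the functions $\Gamma_r(\log v_r)$ are uniformly bounded and $\Gamma_t(F_r)\le G_r$. By (K3), the $G_r$ are Lipschitz, locally uniformly in $r<t$. Thus Lemma \ref{lem-loc} bounds the local Lipschitz constant of $F_r$ by $\sqrt{G_r}$ at every point. For $g\in\F\cap L^\infty$ and $g_r=P^*_{t,r}g$,
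$$\frac d{dr}\langle\log v_r,g_r\rangle_r=-\E_r(v_r,g_r/v_r)+\E_r(\log v_r,g_r)=\int\Gamma_r(\log v_r)\,g_r\,d\bm_r.$$
Hence $F_b-F_a=\int_a^bG_r\,dr$. Let $\gamma:[s,t]\to X$ be a $d_t$-geodesic from $x$ to $y$, with speed $c=d_t(x,y)/(t-s)$. Then $r\mapsto F_r(\gamma(r))$ is Lipschitz, and for a.e.\ $r$ its derivative is at least
$$G_r(\gamma(r))-c\sqrt{G_r(\gamma(r))}\ge-c^2/4.$$
Integration over $[s,t]$ gives (H).
\end{proof}

\subsection{The Volume of Balls}

For finite $N$, the entropy term in (T) serves as a substitute for the Bishop-Gromov inequality. The proof is a variant of Herbst's argument.

\begin{proposition}\label{prop-vol}
Let $\X$ be a generalized super-$N$-Ricci flow with $N<\infty$ and diameters at most $D$. There is a constant $C=C(L,T,N,D)$ such that for $s\in I_0$, $x\in X_s$ and $0<\rho^4\le\min\{1,T-s\}$
$$m\big(\pi_s^{-1}B(x,\rho)\big)\ge\exp(-C/\rho^2).$$
\end{proposition}

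\begin{proof}
Here constants may depend on $L,T,N,D$. Put $u=-d_s(x,\cdot)$, $u_r=P_{r,s}u$ and $\Lambda(\beta)=\log\int e^{\beta u}d\bm_s$. Let $t=s+h\in I_0$.

Apply (T) to an arbitrary $\mu$ with bounded density and to $\nu=\bm_t/\bm_t(X)$. Since $|S_r(\nu_r)|\le C$, there is an $r\in(s,t)\cap I_0$ with $S_r(\mu_r)\le Ch^{-1/2}$. By the variational formula for the entropy and Jensen's inequality,
$$\beta\int u_t\,d\mu=\beta\int u_r\,d\mu_r\le S_r(\mu_r)+\log\int e^{\beta u_r}d\bm_r\le Ch^{-1/2}+\Lambda(\beta).$$
Therefore $\beta\sup u_t\le\Lambda(\beta)+Ch^{-1/2}$.

On the other hand, $(u_r)$ is a strong solution with $\Gamma_r(u_r)\le1$. Thus
$$\frac d{dr}\int e^{2\beta u_r}d\bm_r\ge-(4\beta^2+2L)\int e^{2\beta u_r}d\bm_r,$$
and so $\Lambda(2\beta)\le2\beta\sup u_t+4\beta^2h+C$.

Let $\beta\ge1$ with $\beta^{-4/3}\le T-s$, and choose $\frac12\beta^{-4/3}<h<\beta^{-4/3}$. The two estimates combine to
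$$\frac{\Lambda(2\beta)}{2\beta}\le\frac{\Lambda(\beta)}\beta+C\beta^{-1/3}.$$
We sum this along $\beta,2\beta,4\beta,\dots$ and use $\Lambda(\beta)/\beta\to\sup u=0$. The result is $\Lambda(\beta)\ge-C_1\beta^{2/3}$. Hence
$$\bm_s\big(\pi_s^{-1}B(x,\rho)\big)\ge e^{-C_1\beta^{2/3}}-e^{L-\beta\rho}.$$
The choice $\beta=\big((C_1+L+1)/\rho\big)^3$ proves the claim.
\end{proof}

\section{Stability and Compactness}

\subsection{Convergence of Time-dependent MM-Spaces}

The distance of \cite{St} is
$$\DI(\X,\tilde\X)=\inf\Big\{\Big(\frac1T\int_I\int\hat d_t^{\,2}\,d\hat m\,dt\Big)^{1/2}+\frac1T\int_I\int|f_t(x)-\tilde f_t(y)|\,d\hat m(x,y)\,dt\Big\}.$$
Here $\hat m$ runs over the couplings of $m$ and $\tilde m$, and $\hat d_t$ over the pseudo-metrics on the disjoint union of the two slices which extend the given metrics. The first time integral is read as an upper integral. To include unbounded spaces, we use a slightly weaker notion.

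\begin{definition}\label{def-conv}
We say that $\X^k$ \emph{converges} to $\X$ if all these spaces can be pulled back, by measure preserving maps, to one standard probability space $(\Omega,m)$ in such a way that $\sup_t|f^k_t-f_t|\to0$ in $m$-measure and, for a.e.\ $t$, $d^k_t\to d_t$ in $m\otimes m$-measure.
\end{definition}

\begin{lemma}\label{lem-conv}
{\rm(a)} If $d^k_t\to d_t$ in measure, then $X_t$ and all $X^k_t$ embed isometrically into a complete separable metric space $Z_t$ in which $\pi^k_t\to\pi_t$ in measure.

{\rm(b)} If $\DI(\X^k,\X)\to0$, then a subsequence converges to $\X$. Conversely, if the diameters are uniformly bounded, convergence implies $\DI(\X^k,\X)\to0$.
\end{lemma}

\begin{proof}
(a) For $\omega_1,\dots,\omega_j\in\Omega$, $x\in X^k_t$ and $y\in X_t$ put
$$\hat d^k_t(x,y)=\min_i\big[d^k_t(x,\omega_i)+d_t(\omega_i,y)\big]+\max_{i,i'}|d^k_t-d_t|(\omega_i,\omega_{i'}).$$
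This extends both metrics to the disjoint union. Let $\omega,\omega_1,\dots,\omega_j$ be independent with law $m$. As $k\to\infty$, we have $\hat d^k_t(\pi^k_t\omega,\pi_t\omega)\to2\min_id_t(\omega,\omega_i)$ in probability. By separability, the right hand side tends to $0$ as $j\to\infty$. Let $j=j(k)$ grow slowly, and choose points $\omega_i$ for which $\int1\wedge\hat d^k_t(\pi^k_t,\pi_t)\,dm$ does not exceed its mean. Gluing all the resulting spaces along $X_t$ and completing gives $Z_t$.

(b) Glue almost optimal couplings of $m$ and $m^k$ along $m$ to obtain $\Omega$. By the triangle inequality, $\int_I\iint|d^k_t-d_t|\,dm\,dm\,dt\to0$. The assertion on $f^k$ follows from \eqref{weights}. For the converse, use the $\hat d^k_t$ from (a). The mean of $\int\hat d^k_t(\pi^k_t,\pi_t)^2dm$ over the $\omega_i$ is bounded and measurable in $t$. Its time integral tends to $0$ as first $k\to\infty$ and then $j\to\infty$.
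\end{proof}

In the situation of (a), every point of $X_t$ is a limit of points of $X^k_t$. Furthermore, uniformly bounded and uniformly Lipschitz functions on the $X^k_t$ extend to $Z_t$ with the same bounds. A subsequence of the extensions converges pointwise on $Z_t$, and then the original functions converge in $H=L^2(\Omega,m)$ to a Lipschitz function on $X_t$. We refer to this as the \emph{Arzel\`a-Ascoli argument}.

\subsection{The Stability Result}

By Lemma \ref{lem-conv}(b), the following theorem implies Theorem \ref{thm-stab0}.

\begin{theorem}\label{thm-stab}
Let $N\in[1,\infty]$, and let generalized super-$N$-Ricci flows $\X^k$, with time sets $I^k_0$, converge to $\X$. Let $I_*$ be the set of $t\in\bigcap_kI^k_0$ for which $d^k_t\to d_t$ in measure. Then $\X$ is a generalized super-$N$-Ricci flow, with a time set $I_0\subset I_*$ such that $I_*\setminus I_0$ is countable. For $s<t$ in $I_0$:
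\begin{itemize}
\item[(a)] $R^k_{s,h}\to R_{s,h}$ strongly for all $h>0$, and $\E^k_s\to\E_s$ in the sense of Mosco;
\item[(b)] $P^k_{t,s}u^k\to P_{t,s}u$ in $H$ whenever $u^k\to u$ in $H$ and $u\in H_s$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) \emph{Recovery sequences.} Let $s\in I_*$ and $u\in\Dom(\E_s)$. We claim that there are $u^k\to u$ in $H$ with
\begin{equation}\label{recov}
\|u^k\|_\infty\le\|u\|_\infty,\qquad\big(\Gamma^k_s(u^k)-\Gamma_s(u)\big)_+\to0\quad\text{in }L^1(m).
\end{equation}
By \cite{AGS1}, $u$ is an $L^2$-limit of bounded Lipschitz functions $\varphi$ on $X_s$ whose asymptotic Lipschitz constants $\lip_a\varphi$ converge in $L^2$ to $\sqrt{\Gamma_s(u)}$. By \cite{DGP}, each $\varphi$ has a bounded Lipschitz extension to $Z_s$ with the same $\lip_a\varphi$ at the points of $X_s$. We have $\varphi\circ\pi^k_s\to\varphi\circ\pi_s$ in $H$ and $\Gamma^k_s(\varphi\circ\pi^k_s)\le(\lip_a\varphi)^2\circ\pi^k_s$. Since $\lip_a\varphi$ is bounded and upper semicontinuous on $Z_s$, a diagonal argument and truncation give \eqref{recov}. In particular,
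\begin{equation}\label{limsup}
\limsup_k\E^k_s(u^k)\le\E_s(u),\qquad\limsup_kJ^k_{s,h}(z)\le J_{s,h}(z)\quad(z\in H).
\end{equation}

\medskip

(ii) \emph{Gradient bounds at later times.} Let $s<r<t$ in $I_*$, and let $u^k\in\Dom(\E^k_s)$ be uniformly bounded in $L^\infty$. Put
$$v^k=P^k_{t,s}u^k,\qquad G^k=P^k_{t,r}\Gamma^k_r(P^k_{r,s}u^k).$$
By Lemma \ref{lem-lip}, the functions $\Gamma^k_r(P^k_{r,s}u^k)$ are uniformly bounded. Hence $v^k$ and $G^k$ are uniformly bounded and have a common Lipschitz constant $\ell$ on $X^k_t$. By (G) we have $\Gamma^k_t(v^k)\le G^k$, and Lemma \ref{lem-loc} gives
$$|v^k(x)-v^k(y)|^2\le\big(G^k(x)+3\ell\,d^k_t(x,y)\big)\,d^k_t(x,y)^2\qquad(x,y\in X^k_t).$$
By the Arzel\`a-Ascoli argument, $v^k\to v$ and $G^k\to G$ along a subsequence, and the same inequality holds for $v,G$ on $X_t$. Consequently
\begin{equation}\label{later}
\Gamma_t(v)\le G,\qquad\E_t(v)\le\lim_k\int G^kd\bm^k_t\le\liminf_k\E^k_s(u^k),
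\end{equation}
where the limits are taken along that subsequence.

\medskip

(iii) \emph{Convergence of the energies.} Let $\mathcal Z$ be a countable dense set of bounded functions in $H$. The map
$$F(t)=\Big(d_t,\ \big(J_{t,h}(z)\big)_{h\in\mathbb Q_+,\,z\in\mathcal Z}\Big)$$
sends $I_*$ into a separable metrizable space. Let $I_0$ be the set of $s\in I_*$ for which there are $t_j\in I_*$ with $t_j>s$, $t_j\to s$ and $F(t_j)\to F(s)$. If $s\in I_*\setminus I_0$, then $s$ is isolated from the right in $F^{-1}(O)$ for some $O$ in a fixed countable base. Thus $I_*\setminus I_0$ is countable.

Fix $s\in I_0$, $h\in\mathbb Q_+$ and $z\in\mathcal Z$. The functions $u^k=R^k_{s,h}z$ are uniformly bounded in $L^\infty$ and in energy. For $t>s$ in $I_*$, Theorem \ref{thm-heat}(b) gives $\|P^k_{t,s}u^k-u^k\|\le C_{z,h}\sqrt{t-s}$. Apply (ii) along a subsequence realizing $\liminf J^k_{s,h}(z)$, and use $v$ as a competitor. This yields
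$$J_{t,h}(z)\le\liminf_kJ^k_{s,h}(z)+C_{z,h}\sqrt{t-s}.$$
Taking $t=t_j$ and recalling \eqref{limsup}, we obtain $J^k_{s,h}(z)\to J_{s,h}(z)$. By equicontinuity this holds for all $h>0$ and $z\in H$. Hence $J_{s,h}$ is quadratic, and so is $\E_s=\sup_hJ_{s,h}$.

Let $y^k$ be a recovery sequence for $R_{s,h}z$. Uniform convexity gives
$$\frac1h\|y^k-R^k_{s,h}z\|^2_{L^2(\bm^k_s)}\le\E^k_s(y^k)+\frac1h\|z-y^k\|^2_{L^2(\bm^k_s)}-J^k_{s,h}(z)\to0.$$
Thus $R^k_{s,h}z\to R_{s,h}z$. If now $u^k\to u$ weakly, then \eqref{res} shows that
$$\E^k_s(u^k)\ge J^k_{s,h}(u^k)\ge2J^k_{s,h}(u^k,u)-J^k_{s,h}(u)\to J_{s,h}(u),$$
where $J^k_{s,h}(\cdot,\cdot)$ is the associated bilinear form. Letting $h\to0$ completes the proof of (a).

\medskip

(iv) \emph{The Sobolev-to-Lipschitz property.} Let $s\in I_0$ and $\Gamma_s(u)\le1$. By truncation we may assume that $u$ is bounded. Take $u^k$ as in \eqref{recov} and $s<r<t$ in $I_*$. The functions
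$$\varphi^k=\big(\Gamma^k_r(P^k_{r,s}u^k)-1\big)_+\le P^k_{r,s}\big[(\Gamma^k_s(u^k)-1)_+\big]$$
are uniformly bounded and tend to $0$ in $L^1$. For fixed $\beta>0$ we therefore have $P^k_{t,r}e^{\beta\varphi^k}\to1$ in $L^1$. Choose points $y^k\in X^k_t$, bounded in $Z_t$, at which these functions tend to $1$. By (H),
$$P^k_{t,r}\varphi^k(x)\le\frac1\beta\Big[o(1)+\frac{d^k_t(x,y^k)^2}{4(t-r)}\Big]\qquad(x\in X^k_t).$$
Since $\beta$ is arbitrary, $P^k_{t,r}\varphi^k\to0$ uniformly on bounded subsets of $Z_t$. In the notation of (ii), $\Gamma^k_t(v^k)\le1+P^k_{t,r}\varphi^k$. By Lemma \ref{lem-loc}, the limit $v$ is $1$-Lipschitz on $X_t$. Moreover $\|v-u\|\le C\sqrt{t-s}$. Taking $t=t_j$ and using $d_{t_j}\to d_s$, we find $|u(x)-u(y)|\le d_s(x,y)$ for a.e.\ $(x,y)$. Hence $u$ has a $1$-Lipschitz representative.

\medskip

(v) \emph{Convergence of the heat flows.} Let $s<t$ in $I_0$ and $u\in\Dom(\E_s)$, with a recovery sequence $u^k$. Then
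$$J_{t,2(t-s)}(u)=\lim_kJ^k_{t,2(t-s)}(u^k)\le\limsup_k\E^k_s(u^k)\le\E_s(u).$$
So $\X$ satisfies \eqref{M} on $I_0$ and has a heat flow. By (a), $E^k_\T u^k\to E_\T u$ for each partition $\T\subset I_0$. The estimate \eqref{rate} is uniform in $k$, and $h\sqrt n$ can be made arbitrarily small. Hence $P^k_{t,s}u^k\to P_{t,s}u$. Density and contractivity give (b), as well as its analogue in $L^1$. In particular, (H) passes to the limit.

\medskip

(vi) \emph{Convergence of the adjoint flows.} Let $t\in I_0$, and let $g^k\ge0$ be uniformly bounded with $g^k\to g$ in $H$. Put $g^k_a=(P^k_{t,a})^*g^k$ and $g_a=P^*_{t,a}g$. We claim that, along a subsequence, $g^k_a\to g_a$ in $H$ for all but countably many $a<t$ in $I_0$.

The functions $n^k(a)=\int(g^k_a)^2d\bm^k_a$ are nondecreasing and uniformly bounded. By Helly's theorem we may assume that they converge pointwise to a function $n$. Let $a$ be a continuity point of $n$, let $b<a$ in $I_0$, and put $w^k=P^k_{a,b}g^k_b$. Then $\int g^k_aw^kd\bm^k_a=n^k(b)$ and $\int(w^k)^2d\bm^k_a\le n^k(b)$. Hence
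$$\int(g^k_a-w^k)^2d\bm^k_a\le n^k(a)-n^k(b).$$
By Lemma \ref{lem-lip} and the Arzel\`a-Ascoli argument, $(w^k)$ is relatively compact in $H$, with limit points in $H_a$. Letting $b\nearrow a$, we see that the same is true for $(g^k_a)$. By (b), each limit point has the same scalar products with $H_a$ as $g_a$. This proves the claim.

\medskip

(vii) \emph{The estimate} (G). Let $s<t$ in $I_0$. First let $u\in\Dom(\E_s)$ be bounded, and take $u^k$ as in \eqref{recov}. Put $u^k_a=P^k_{a,s}u^k$ and $u_a=P_{a,s}u$.

Suppose $N<\infty$. By (G) and Theorem \ref{thm-heat}(a), $\dot u^k$ is bounded in $L^2((s,t);H)$. Hence $a\mapsto u_a$ lies in $H^1((s,t);H)$ and $\dot u^k\to\dot u$ weakly. For $z\in\mathcal Z$, the heat equation and \eqref{res} give
$$\int\dot u^k_a\,R^k_{a,1}z\,d\bm^k_a=-\int u^k_a\,(z-R^k_{a,1}z)\,d\bm^k_a.$$
Test this with bounded functions of $a$ and pass to the limit. We get $\langle\dot u_a,R_{a,1}z\rangle_a=-\E_a(u_a,R_{a,1}z)$ for a.e.\ $a$. Since $R_{a,1}\mathcal Z$ is dense in $\Dom(\E_a)$, the curve $(u_a)$ is a strong solution.

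Now let $N$ be arbitrary, $r\in(s,t)\cap I_0$, and $g\ge0$ bounded. Apply $P^k_{t,r}$ to (G) on $[s,r]$ and test with $g$. In the notation of (ii) and (vi),
$$\int G^kg\,d\bm^k_t+\frac2N\int_s^r\int(\dot u^k_a)^2g^k_a\,d\bm^k_a\,da\le\int g\,P^k_{t,s}\Gamma^k_s(u^k)\,d\bm^k_t.$$
By \eqref{recov} and (v), the upper limit of the right hand side is at most $\int g\,P_{t,s}\Gamma_s(u)\,d\bm_t$. On the left we use \eqref{later} for the first term, and (vi) together with weak lower semicontinuity for the second. This gives
$$\int\Gamma_t(u_t)\,g\,d\bm_t+\frac2N\int_s^r\int\dot u_a^2\,g_a\,d\bm_a\,da\le\int g\,P_{t,s}\Gamma_s(u)\,d\bm_t.$$
Letting $r\nearrow t$ proves (G) for bounded $u$. For general $u\in\Dom(\E_s)$, the truncations of $u$ converge in energy. Applied to their differences, (G) shows that the corresponding solutions converge in energy at each time, and in $H^1((s,t);H)$ if $N<\infty$. So (G) holds for $u$.

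\medskip

(viii) \emph{The estimate} (T). Let $\mu=g\,\bm_t$ be as in (T), and let $B\subset Z_t$ be an open ball containing the support of its image. Let $\mu^k$ be the normalization of $g\,1_{\{\pi^k_t\in B\}}\bm^k_t$. Define $\nu^k$ in the same way. The images in $Z_t$ converge weakly and have uniformly bounded supports, so $W^k_t(\mu^k,\nu^k)\to W_t(\mu,\nu)$.

By (b), the images of $\mu^k_s$ and $\nu^k_s$ converge weakly in $Z_s$ to those of $\mu_s$ and $\nu_s$. Hence $W_s(\mu_s,\nu_s)\le\liminf W^k_s(\mu^k_s,\nu^k_s)$. By (vi), along a subsequence, the entropies converge for a.e.\ $r\in(s,t)$. Fatou's lemma gives (T).
\end{proof}

\subsection{The Compactness Result}

Normalized mm-spaces converge in the \emph{Gromov-weak} topology if the laws of the distance matrices of finite independent samples converge. Equivalently, the spaces embed isometrically into one complete separable metric space in which the measures converge weakly \cite{GPW}.

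\begin{theorem}\label{thm-pre}
Let $N\in[1,\infty]$, and let $\X^k$ be generalized super-$N$-Ricci flows. Assume that for each compact interval $I'\subset I$ the spaces $(X^k_t,(\pi^k_t)_\sharp m^k)$, with $k\in\mathbb N$ and $t\in I'\cap I^k_0$, form a Gromov-weakly relatively compact family. Then a subsequence converges to a generalized super-$N$-Ricci flow. The convergence $d^k_t\to d_t$ holds for all but countably many $t\in\bigcap_kI^k_0$.
\end{theorem}

\begin{proof}
(i) Let $Q\subset\bigcap_kI^k_0$ be countable and dense in $I$. Passing to a subsequence, we may assume that for each $t\in Q$ the slices converge, inside some space $Z_t$. The functions $f^k_\cdot(x)$ lie in a compact set $\mathcal L\subset C(\bar I)$. So the laws of the maps
$$\Phi^k=\big((\pi^k_t)_{t\in Q},f^k\big):X^k\to\prod_{t\in Q}Z_t\times\mathcal L$$
are tight. By Skorokhod's theorem, a further subsequence is realized by almost surely convergent random variables. Enlarge the probability space by sampling a point of each $X^k$ conditionally on the value of $\Phi^k$. We obtain a standard space $(\Omega,m)$ with measure preserving maps to all $X^k$. On it, $f^k$ converges uniformly in time to some $f$ satisfying \eqref{weights}, and $d^k_t$ converges in measure for $t\in Q$.

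\medskip

(ii) Fix $I'$ and $M\in\mathbb N$. Put $a^k_t=d^k_t\wedge M$ and
$$\eta_j=\sup_{k,\ t\in I'\cap I^k_0}\int\min_{1\le i\le j}a^k_t(\omega_0,\omega_i)\,dm^{\otimes(j+1)}.$$
The integral is a Gromov-weakly continuous function of the slice, and it decreases to $0$ as $j\to\infty$. So $\eta_j\to0$ by Dini's theorem.

Let $s<t$ in $I'\cap I^k_0$, and put $u_i=a^k_s(\omega_i,\cdot)$. Then $P^k_{t,s}u_i$ is $1$-Lipschitz for $a^k_t$, and $\|P^k_{t,s}u_i-u_i\|\le C\sqrt{t-s}$ by Theorem \ref{thm-heat}(b). Since $a^k_s(x,y)\le2u_i(x)+|u_i(x)-u_i(y)|$ for each $i$, we get
$$(a^k_s-a^k_t)_+(x,y)\le2\min_iu_i(x)+\sum_{i=1}^j\Big(|P^k_{t,s}u_i-u_i|(x)+|P^k_{t,s}u_i-u_i|(y)\Big).$$
Integrating over $x$, $y$ and the $\omega_i$ yields
\begin{equation}\label{almost}
\iint(a^k_s-a^k_t)_+\,dm\,dm\le\vartheta(t-s),\qquad\vartheta(\delta):=\inf_j\big(2\eta_j+Cj\sqrt\delta\big).
\end{equation}
Note that $\vartheta$ is nondecreasing and $\vartheta(0+)=0$.

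\medskip

(iii) Put $\phi^k(t)=\iint a^k_t\,dm\,dm$, and $\phi=\lim\phi^k$ on $Q$. By \eqref{almost}, $\phi(s)\le\phi(t)+\vartheta(t-s)$ for $s<t$ in $Q\cap I'$. Therefore $\phi$ has one-sided limits along $Q$ at each interior point of $I'$. These limits coincide except at countably many points. For $t\in\bigcap_kI^k_0$ and $s<t<s'$ with $s,s'\in Q\cap I'$, estimate \eqref{almost} also gives
$$\|a^k_t-a^k_s\|_{L^1}\le2\vartheta(t-s)+\phi^k(t)-\phi^k(s)\le3\vartheta(s'-s)+\phi^k(s')-\phi^k(s).$$
Since $(a^k_s)$ converges in $L^1$, the sequence $(a^k_t)$ is Cauchy in $L^1$ for every non-exceptional $t$.

Let $I'$ exhaust $I$ and let $M$ vary. For all but countably many $t\in\bigcap_kI^k_0$, the $d^k_t$ converge in measure to a function $d_t$. It is finite a.e., because the laws of the $d^k_t$ are tight.

\medskip

(iv) The function $d_t$ is symmetric and satisfies the triangle inequality almost everywhere. It also inherits the bounds $\eta_j$. So for almost every sample $(\omega_i)_{i\in\mathbb N}$, it is a pseudo-metric on the sample, and $\inf_id_t(\omega,\omega_i)=0$ for a.e.\ $\omega$. Let $X_t$ be the completion of such a sample, and let $\pi_t(\omega)$ be the point with distances $d_t(\omega,\omega_i)$ to the $\omega_i$. Then $d_t=\mathrm{dist}(\pi_t,\pi_t)$ a.e., and we restrict $X_t$ to the support of $(\pi_t)_\sharp m$.

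Thus $\X=(\Omega,d_t,f_t,m)$ is a time-dependent mm-space, and $\X^k$ converges to $\X$. Theorem \ref{thm-stab} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
By Proposition \ref{prop-vol}, the slices at times $t\le T-\delta$ are uniformly totally bounded. So they are compact, and Theorem \ref{thm-pre} applies. The limit inherits the diameter bound, and Lemma \ref{lem-conv}(b) gives $\DI$-convergence.

Let $t$ belong to the time set of the limit. Suppose that a point of $X^k_t$ has distance at least $2\rho$ from $X_t$ in $Z_t$, with $\rho$ small. Then $\pi^k_t$ and $\pi_t$ are at least $\rho$ apart on a set of measure at least $\exp(-C/\rho^2)$. This is impossible for large $k$. Conversely, $X_t$ is compact and each of its points is a limit of points of $X^k_t$. Hence $X^k_t\to X_t$ in the Hausdorff distance of $Z_t$. The images of the measures $m^k_t$ converge weakly by Lemma \ref{lem-conv}(a).
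\end{proof}

\begin{remark*}
For $N=\infty$ a diameter bound does not suffice, even in combination with a lower Ricci bound. The static unit spheres $S^n$, $n\to\infty$, have no Gromov-weakly convergent subsequence, because independent random points become almost orthogonal.
\end{remark*}

\subsection{Smooth Flows in Perelman's Gauge}

We use the following fact from \cite{Ba1} (Proposition 4.1, together with the compactness theorem for mm-spaces in Section 2 there). Given $n$, $T$ and $\delta>0$, all spaces $(M,d_{g_t},\nu_t)$ with $0<t\le T-\delta$ which arise as in Theorem \ref{thm-smooth} lie in one compact set for the Gromov-$W_1$-distance. In particular, they form a Gromov-weakly relatively compact family.

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
We drop the index $k$ and write $\nu_t=e^{-\phi_t}\vol_{g_t}$ for $t\in I$. The conjugate heat equation is the continuity equation for the vector field $-\nabla\phi_t$. As in \cite{Pe}, let $\psi_t$ be the flow of this field with $\psi_{T/2}=\mathrm{id}$. Then $m=\psi_t^*\nu_t$ does not depend on $t$, and
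$$\partial_t(\psi_t^*g_t)=\psi_t^*\big(\partial_tg_t-2\,\Hess\,\phi_t\big)\ge-2\,\psi_t^*\big(\Ric_{g_t}+\Hess\,\phi_t\big).$$
By \cite[Theorem 2.9]{St}, $(M,\psi_t^*g_t,m)$ is a regular super-Ricci flow with $f=0$. By Theorem \ref{thm-cons} it is a generalized super-Ricci flow with $I_0=I$. Its slices are isomorphic to $(M,d_{g_t},\nu_t)$.

If $\partial_tu=\Delta_{g_t}u$, then $\partial_t(u\circ\psi_t)=(\Delta_{g_t}u-\langle\nabla\phi_t,\nabla u\rangle)\circ\psi_t$. So the heat flow of $(M,\psi_t^*g_t,m)$ is the pull-back of the ordinary heat flow of $(M,g_t)$. Theorems \ref{thm-pre} and \ref{thm-stab} now give all assertions.
\end{proof}

Convergence in Bamler's $\mathbb F$-distance implies, along a subsequence, Gromov-$W_1$-convergence of a.e.\ time slice \cite{Ba1}. Hence a.e.\ slice of an $\mathbb F$-limit of closed pointed super-Ricci flows of fixed dimension, equipped with the limit measure, is infinitesimally Hilbertian and has the Sobolev-to-Lipschitz property.

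\section{Appendix: Instability under Rapidly Oscillating Weights}

The example rests on the classical phenomenon of Stokes drift: a small travelling wave can produce a transport of order one.

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Let $g$ be the flat metric on $(\R/2\pi\mathbb Z)^2$, and let $m$ be its normalized volume. For integers $k\ge2$ put
$$\phi_t(x,y)=k^{-1}A(y)\cos\theta,\qquad A(y)=\sin y,\qquad\theta=k^2x-k^4t.$$
Let $\psi^k_t$ be the flow of $-\nabla\phi_t$ with $\psi^k_0=\mathrm{id}$, and define $g^k_t=(\psi^k_t)^*g$ and $m^k_t=(\psi^k_t)^*(e^{-\phi_t}m)$. Since $\partial_tg^k_t=-2(\psi^k_t)^*\Hess\,\phi_t$, this is a weighted Ricci flow. Its weight w.r.t.\ $m$ is $f^k_t=\phi_t\circ\psi^k_t-\log\det D\psi^k_t$.

Along a trajectory, with $q=1-k^{-1}A\sin\theta$, we have
$$\dot x=kA\sin\theta,\qquad\dot y=O(k^{-1}),\qquad\dot\theta=-k^4q.$$
All error terms here and below are uniform on $I\times(\R/2\pi\mathbb Z)^2$. First,
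$$\frac d{dt}\log\det D\psi^k_t=k^3A\cos\theta+O(k^{-1})=\frac d{dt}\log q+O(k^{-1}).$$
As $\log q=O(k^{-1})$, this gives $f^k=O(k^{-1})$. Second,
$$\dot x=\frac d{dt}\big(k^{-3}A\cos\theta\big)+A^2\sin^2\theta+O(k^{-4}),\qquad\cos2\theta=-\frac12\frac d{dt}\big(k^{-4}\sin2\theta\big)+O(k^{-1}).$$
Therefore $\psi^k_t$ converges uniformly to the shear $\psi_t(x,y)=(x+\frac t2\sin^2y,\ y)$.

Consequently, the distances $d^k_t$ converge uniformly to those of
$$g_t=\psi_t^*g=\Big(dx+\frac t2\sin2y\,dy\Big)^2+dy^2.$$
This metric is flat and has normalized volume $m$. The tensor $\partial_tg_t=\sin2y\,(dx+\frac t2\sin2y\,dy)\,dy$ is indefinite wherever $\sin2y\ne0$. So $\Ric_{g_t}+\frac12\partial_tg_t\ge0$ fails at every time, and by \cite[Theorem 2.9]{St} the limit is not a super-Ricci flow.
\end{proof}

\end{document}
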